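# Sharp bounds for anomalies in nonrelativistic quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A necessary and sufficient condition is found for an anomaly in the particle number of a Fermi system in an external field. It involves only the volume of the region where the potential is large. For a given asymptotic behaviour of this volume, the set of possible anomalies is determined exactly. It is an interval, and the inverse-square potential gives the anomaly of smallest magnitude. The Coulomb value $Z^2e^2/4a_0$ of the energy anomaly is likewise shown to be the minimum over all singularities of the same strength. No symmetry, smoothness or weak coupling is assumed.

A trace that is formally the same in quantum and classical mechanics can acquire a finite difference from the region of high energies. Kirzhnits and Shpatakovskaya [1] found two such anomalies for fermions in an external field. One is in the particle number, for the potential $\alpha/r^2$ at strong coupling. The other is in the energy, for a Coulomb singularity. They suggested that any sufficiently strong singularity is likely to produce an anomaly.

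Related terms are known for particular potentials from the second virial coefficient [2] and from separation of variables in conical and inverse-square problems [3]. The closest general results known to me are those of Smith and Zworski and of Smith [4]. They characterize the integer Sobolev regularity of a bounded, compactly supported potential by expansions of its heat trace. Bounded potentials, however, have no number anomaly. Below, the suggestion of [1] is turned into a criterion for unbounded potentials of arbitrary shape, and the two examples of [1] are shown to be extremal.

**1.** We measure energy in units of $\hbar^2/2m$, so that $H=-\Delta+V$ with $V=2mU/\hbar^2$. The operator is defined by its quadratic form. Put $V_\pm=\max(\pm V,0)$. Throughout we assume
$$V\in L^1(\mathbb R^3),\qquad V_-\in L^{3/2}(\mathbb R^3).$$
The first condition describes a screened field without hard cores. The second says that the Thomas–Fermi number of bound states is finite.

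Anomalies are extracted from the difference between the quantum and classical traces of the resolvent,
$$w(\Lambda)=\operatorname{tr}\left[(\Lambda+H)^{-1}-(\Lambda-\Delta)^{-1}\right]+\frac1{4\pi}\int\left[(\Lambda+V)_+^{1/2}-\Lambda^{1/2}\right]dx. \tag{1}$$
This is the function $W/(2\pi\hbar)^3$ of [1]. The classical momentum integral has been carried out, as a principal value where $\Lambda+V<0$. With $n(\Lambda)=n_V(\Lambda)=-\Lambda w(\Lambda)$, the anomalies for two spin states are
$$\delta N=-2\lim_{\Lambda\to\infty}n(\Lambda),\qquad \delta E=\frac{\hbar^2}{m}\lim_{\Lambda\to\infty}\Lambda n(\Lambda). \tag{2}$$
The second is considered only when the first vanishes.

In [1] the limits are taken of $-2\Lambda^2w'$ and $2\Lambda^2(\Lambda w)'$. If those limits exist, integration from $\Lambda$ to $\infty$ shows that they agree with (2). For $V$ bounded below the converse also holds, since $-w$ is then convex for large $\Lambda$ by (10) below.

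**2.** Let $|S|$ denote the volume of a set $S$, and put
$$\kappa(\lambda)=\lambda^{3/2}\,|\{V>\lambda\}|.$$
For $V=g/r^2$ one has $\kappa=\frac{4\pi}3g^{3/2}$. The main results are the following three statements, in which $\Lambda,\lambda\to\infty$.

**A.** *There is a universal constant $c>0$ such that*
$$n(\Lambda)\ge c\min\{\kappa(\Lambda),\kappa(\Lambda)^{1/3}\}-o(1),\qquad \limsup n\le\frac1{4\pi}\limsup\kappa. \tag{3}$$
*Hence $\delta N=0$ if and only if $\kappa\to0$, and $n$ stays bounded if and only if $\kappa$ does.*

**B.** *If $\kappa\to\frac{4\pi}3g^{3/2}<\infty$, then*
$$F(g)\le\liminf n\le\limsup n\le\frac{g^{3/2}}3, \tag{4}$$
*where*
$$F(g)=2\int_0^{\sqrt g}\frac{y\sqrt{g-y^2}}{e^{2\pi y}+1}\,dy. \tag{5}$$
*Every number in $[F(g),g^{3/2}/3]$ is the limit of $n$ for some compactly supported $V\ge0$ with this $g$. For $V\ge0$, the left end is attained whenever $|x|^2V$ is bounded and tends to $g$ at the origin. The right end is attained whenever $\iint V(x)V(y)|x-y|^{-2}dx\,dy<\infty$.*

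**C.** *If $\lambda^3|\{|V|>\lambda\}|\to\frac{4\pi}3z^3<\infty$, then*
$$\liminf\Lambda n(\Lambda)\ge\frac{z^2}{16}. \tag{6}$$
*With $z=2Z/a_0$, where $a_0$ is the Bohr radius, this reads $\delta E\ge Z^2e^2/4a_0$. Equality holds for a single screened Coulomb centre, and every larger value occurs with the same $z$.*

The proof of C also gives a criterion for the energy anomaly. Write
$$d\mu_u=|\hat u(k)|^2\frac{dk}{(2\pi)^3},\qquad T(K)=K\int_{|k|>K}d\mu_V .$$

**D.** *Let $V_-\in L^{5/2}$, so that the Thomas–Fermi binding energy is finite. Then $\Lambda n$ stays bounded if and only if $T$ does. It has a finite limit if and only if $T$ does, and then*
$$\lim_{\Lambda\to\infty}\Lambda n(\Lambda)=\frac1{128}\lim_{K\to\infty}T(K). \tag{7}$$

Below, $C$ and $c$ denote positive constants that may change from line to line.

**3.** We first express $n$ as an integral over closed paths. Let $b(s)$, $0\le s\le1$, be a Brownian bridge in $\mathbb R^3$, normalized by
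$$\mathsf E\,e^{ik\cdot(b(s)-b(s'))}=e^{-k^2\tau(1-\tau)},\qquad\tau=|s-s'|.$$
Put $\langle u\rangle=\int_0^1u(x+\sqrt t\,b(s))\,ds$. Translation invariance and the Fourier transform give
$$\int\mathsf E\langle u\rangle\,dx=\int u\,dx,\qquad\int\mathsf E\langle u\rangle^2dx=\int\gamma(tk^2)\,d\mu_u, \tag{8}$$
where $\gamma(y)=\int_0^1e^{-y\tau(1-\tau)}d\tau$. For $y\ge0$ we have $\gamma(y)\le C/(1+y)$ and $1-\gamma(y)\ge c\min(1,y)$.

Let $\varphi(u)=e^{-u}-1+u$. For $V$ bounded below, define $D_V=P_V-Q_V$ by
$$P_V(t)=(4\pi t)^{-3/2}\int\varphi(tV)\,dx,\qquad Q_V(t)=(4\pi t)^{-3/2}\int\mathsf E\,\varphi(t\langle V\rangle)\,dx. \tag{9}$$
Since $\varphi$ is convex and nonnegative, Jensen's inequality gives $0\le D_V\le P_V$. The lower bound is the Golden–Thompson–Symanzik inequality in its path-integral form [5].

If $V\ge-\Lambda/2$, then
$$n_V(\Lambda)=\Lambda\int_0^\infty e^{-\Lambda t}D_V(t)\,dt. \tag{10}$$
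For $V\in C_c^\infty$ this is the Laplace transform of the Feynman–Kac formula, the terms linear in $V$ cancelling. To extend it, note that the kernel of $(\Lambda+H)^{-1}$ lies between zero and that of $(\Lambda/2-\Delta)^{-1}$. The Hilbert–Schmidt norm therefore obeys
$$\left\||u|^{1/2}(\Lambda+H)^{-1}\right\|_{\rm HS}^2\le C\Lambda^{-1/2}\|u\|_1. \tag{11}$$
By the resolvent identity, the resolvents for two such potentials $V,V'$ differ in trace norm by at most $C\Lambda^{-1/2}\|V-V'\|_1$. The classical term in (1) obeys the same bound. Also $|D_V-D_{V'}|\le Ct^{-1/2}e^{\Lambda t/2}\|V-V'\|_1$. Both sides of (10) are thus continuous in $L^1$, and (10) follows.

For general $V$, put $V_\Lambda=\max(V,-\Lambda/2)$ and $Y=V_\Lambda-V$. Let $R$ be the resolvent for $V_\Lambda$ at the same $\Lambda$. The Sobolev inequality gives $\|Y^{1/2}RY^{1/2}\|\le C\|Y\|_{3/2}\le\frac12$ for large $\Lambda$, so
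$$(\Lambda+H)^{-1}-R=RY^{1/2}\left(1-Y^{1/2}RY^{1/2}\right)^{-1}Y^{1/2}R.$$
By (11), the trace norm of this operator is at most $C\Lambda^{-1/2}\|Y\|_1$. The same bound holds for the change in the classical term. Hence, if $V_-\in L^p$ with $p\ge3/2$,
$$|n_V-n_{V_\Lambda}|\le C\Lambda^{1/2}\|Y\|_1\le C\Lambda^{3/2-p}\int_{V_->\Lambda/2}V_-^p\,dx=o(\Lambda^{3/2-p}). \tag{12}$$

Finally, convexity gives $\varphi(a-a')\le\varphi(a)+\varphi(-a')$ for $a,a'\ge0$. So $Q$ is subadditive when $V_\Lambda$ is split into its positive and negative parts, while $P$ is additive. The negative part has $D\ge0$, and therefore $D_{V_\Lambda}\ge D_{V_+}$. With (10) and (12), this gives
$$n_V(\Lambda)\ge n_{V_+}(\Lambda)-o(\Lambda^{3/2-p}). \tag{13}$$

**4.** We now prove A. For the upper bound we use $D\le P$ and
$$\Lambda\int_0^\infty e^{-\Lambda t}P_{V_\Lambda}\,dt=\frac{\Lambda^{3/2}}{4\pi}\int\psi(V_\Lambda/\Lambda)\,dx,\qquad\psi(v)=1+\frac v2-\sqrt{1+v}.$$
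The region $V<0$ contributes at most $C\Lambda^{-1/2}\int\min(V_-,\Lambda)^2dx$. This tends to zero by dominated convergence, with majorant $V_-^{3/2}$. The region $V>0$ contributes
$$\frac1{4\pi}\int_0^\infty\psi'(v)\,v^{-3/2}\,\kappa(\Lambda v)\,dv. \tag{14}$$
The weight is positive, and integration by parts gives
$$\int_0^\infty\psi'(v)v^{-3/2}dv=\frac12\int_0^\infty(1+v)^{-3/2}v^{-1/2}dv=1.$$
Moreover $\kappa(\lambda)\le\lambda^{1/2}\|V\|_1$ is bounded on bounded intervals. The second inequality in (3) follows from (12) and Fatou's lemma.

For the lower bound, (13) allows us to take $V\ge0$. Put $u=1-e^{-tV/2}$. Jensen's inequality gives $e^{-t\langle V\rangle}\le\langle1-u\rangle^2$, so
$$\langle e^{-tV}\rangle-e^{-t\langle V\rangle}\ge\langle u^2\rangle-\langle u\rangle^2.$$
Integrating and using (8), we find
$$D_V(t)\ge c\,t^{-3/2}\int\min(1,tk^2)\,d\mu_u .$$

Split $u=u_1+u_2$, where $\hat u_1$ is the restriction of $\hat u$ to $tk^2\le1$. Then $\|u_2\|_2^2\le Ct^{3/2}D_V$, and by the Sobolev inequality
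$$\|u_1\|_6^6\le C\|\nabla u_1\|_2^6\le Ct^{3/2}D_V^3.$$
Where $V>1/t$ we have $u>1/3$, so one of $|u_1|,|u_2|$ exceeds $1/6$ there. Chebyshev's inequality yields
$$\kappa(1/t)\le C\left(D_V(t)+D_V(t)^3\right).$$
For $1\le\Lambda t\le2$ we have $\kappa(1/t)\ge2^{-3/2}\kappa(\Lambda)$. Keeping only this range of $t$ in (10), we obtain
$$n_V(\Lambda)\ge c\min\{\kappa(\Lambda),\kappa(\Lambda)^{1/3}\}\qquad(V\ge0,\ \Lambda>0). \tag{15}$$
This proves A.

**5.** Next we calculate the anomaly of an inverse-square centre at arbitrary coupling. Let $V\ge0$, and let $|x|^2V$ be bounded and tend to $g$ at the origin.

The quantities (9) do not change if $(V,t)$ is replaced by $(tV(\sqrt t\,x),1)$. The rescaled potential tends to $g/|x|^2$ as $t\to0$ and is bounded by $C/|x|^2$. The function $\varphi$ increases on $[0,\infty)$, and $\varphi(C/|x|^2)$ is integrable. Hence $D_V$ is bounded, and dominated convergence gives
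$$P_V\to(4\pi)^{-3/2}\int\varphi(g/|x|^2)\,dx=\frac{g^{3/2}}3,\qquad Q_V\to q(g)=(4\pi)^{-3/2}\int\mathsf E\,\varphi(gA)\,dx,$$
where $A=\int_0^1|x+b(s)|^{-2}ds$.

To find $q$ we use the standard expansion in partial waves [3]. With $j=l+\frac12$, $l=0,1,\dots$, and $\nu_j=\sqrt{j^2+g}$, the diagonal of the heat kernel of $-\Delta+g/r^2$ at unit time is
$$(4\pi)^{-3/2}\,\mathsf E\,e^{-gA}=\frac1{4\pi r}\sum_j j\,e^{-r^2/2}I_{\nu_j}(r^2/2).$$
Multiply by $e^{-(\cosh\beta-1)r^2/2}$ and integrate over space, using
$$\int_0^\infty e^{-y\cosh\beta}I_\nu(y)\,dy=\frac{e^{-\beta\nu}}{\sinh\beta}.$$
Subtracting the terms of order zero and one in $g$, we get
$$(4\pi)^{-3/2}\!\int e^{-(\cosh\beta-1)r^2/2}\,\mathsf E\,\varphi(gA)\,dx=\sum_j\frac j{\sinh\beta}\left[e^{-\beta\nu_j}-e^{-\beta j}+\frac{\beta g}{2j}e^{-\beta j}\right].$$
By Taylor's formula in $g$, the bracket lies between $0$ and $\beta g^2/8j^3$. We may therefore let $\beta\to0$ term by term, with monotone convergence on the left:
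$$q(g)=\sum_j\left[\frac g2-j(\nu_j-j)\right]=\sum_jf(j),\qquad f(j)=\frac12\left(\sqrt{j^2+g}-j\right)^2 .$$

The function $f$ is analytic for $\operatorname{Re}j>0$, continuous up to the imaginary axis, and $O(|j|^{-2})$ at infinity. The Abel–Plana formula for half-integers gives
$$\sum_jf(j)=\int_0^\infty f(y)\,dy+2\int_0^\infty\frac{\operatorname{Im}f(iy)}{e^{2\pi y}+1}\,dy.$$
Here $\int_0^\infty f\,dy=g^{3/2}/3$ and $\operatorname{Im}f(iy)=-y(g-y^2)_+^{1/2}$. Thus $q=g^{3/2}/3-F(g)$, and (10) gives
$$\lim n=F(g),\qquad\delta N=-2F(g). \tag{16}$$

We have $F\sim g^{3/2}/3$ as $g\to0$ and $F\sim\sqrt g/24$ as $g\to\infty$, so neither exponent in (15) can be improved. For $U=\alpha/r^2$ at strong coupling, (16) becomes
$$\delta N\simeq-\frac{\sqrt{2m\alpha}}{12\hbar}.$$
This corrects the coefficient $1/36$ in Eq. (7) of [1]. As an independent check, the first Wigner–Kirkwood correction for $V=g/r^2$ is
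$$(4\pi t)^{-3/2}\,\frac{t^3}{12}\int|\nabla V|^2e^{-tV}dx=\frac{\sqrt g}{24}.$$

**6.** To prove B, we compare $V\ge0$ with its symmetric decreasing rearrangement $V^*$. This is the radial nonincreasing function whose level sets have the same volumes as those of $V$. We claim that
$$D_V(t)\ge D_{V^*}(t). \tag{17}$$
Inequalities of this type go back to Luttinger [6], and versions for decaying potentials are due to Drewitz, Sousi and Sun [7]. We prove the form needed here by polarization, the method applied to heat kernels in [8].

The quantities $P_V$ and $\int V\,dx$ are unchanged by rearrangement. It is therefore enough to show that
$$J[V]=(4\pi t)^{-3/2}\int\mathsf E\left[e^{-t\langle V\rangle}-1\right]dx$$
does not decrease. Both $J$ and rearrangement are continuous in $L^1$, so we may take $V$ continuous with compact support. Then $J$ is the limit as $L\to\infty$ of the absolutely convergent integrals
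$$J_L=\int\Big[\prod_{i=1}^Lh(x_i)-1\Big]\prod_{i=1}^LG(x_i,x_{i+1})\,dx_1\cdots dx_L .$$
Here $h=e^{-tV/L}$, $x_{L+1}=x_1$, and $G$ is the free heat kernel at time $t/L$.

Let $\Pi$ be a half-space and $\sigma$ the reflection in its boundary. Fold each integration onto $\Pi$. The integrand becomes $\operatorname{tr}\prod_i(\mathbf h_i\mathbf G_i)-\operatorname{tr}\prod_i\mathbf G_i$, with $2\times2$ matrices. In the basis of even and odd functions these are
$$\mathbf h_i=\begin{pmatrix}a_i&d_i\\d_i&a_i\end{pmatrix},\qquad\mathbf G_i=\begin{pmatrix}G_i^+&0\\0&G_i^-\end{pmatrix},$$
where
$$a_i=\frac{h(x_i)+h(\sigma x_i)}2,\qquad d_i=\frac{h(x_i)-h(\sigma x_i)}2,\qquad G_i^\pm=G(x_i,x_{i+1})\pm G(x_i,\sigma x_{i+1})\ge0.$$
The first trace is a polynomial in the $d_i$ with nonnegative coefficients, and it contains only monomials of even degree.

Polarization puts the larger of the values $V(x),V(\sigma x)$ at $x\in\Pi$ and the smaller at $\sigma x$. It replaces each $d_i$ by $-|d_i|$ and leaves $a_i$ unchanged. Hence it cannot decrease $J_L$ or $J$. Every nonnegative integrable function has a sequence of iterated polarizations converging in $L^1$ to its symmetric decreasing rearrangement [9]. This proves (17).

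Now suppose that $\kappa\to\frac{4\pi}3g^{3/2}$. Then $|x|^2(V_+)^*$ is bounded and tends to $g$ at the origin. Relations (13), (17) and (16) give the lower bound in (4). The upper bound is contained in (3).

The left end of the interval is attained by (16). For the right end, let $V\ge0$ and $\iint V(x)V(y)|x-y|^{-2}dx\,dy<\infty$. This condition is equivalent to $\int|k|^{-1}d\mu_V<\infty$. From $\varphi(u)\le u^2/2$ for $u\ge 0$ and (8),
$$Q_V(t)\le C\int\frac{t^{1/2}}{1+tk^2}\,d\mu_V .$$
The integrand is at most $1/(2|k|)$ and vanishes as $t\to0$. So $Q_V$ is bounded and tends to zero, and (14) gives $n\to g^{3/2}/3$.

An example is $V=a|x_1|^{-2/3}$ in a unit cube centred at the origin, with $V=0$ outside. Here $\kappa\to2a^{3/2}$. Integration over the transverse coordinates leaves only a logarithmic kernel, so the double integral is finite. Thus a singularity along a plane produces a number anomaly although its exponent is smaller than the Coulomb one.

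It remains to fill the interval. Let $V_1=g_1/|x|^2$ in the unit ball and $V_1=0$ outside. Let $V_2$ be a translate of the last example, with $2a^{3/2}=\frac{4\pi}3(g^{3/2}-g_1^{3/2})$, supported at distance $1$ from the ball. Both $P$ and, asymptotically, $Q$ are additive for $V_1+V_2$. Indeed,
$$Q_{V_1+V_2}-Q_{V_1}-Q_{V_2}=(4\pi t)^{-3/2}\int\mathsf E\left(1-e^{-t\langle V_1\rangle}\right)\left(1-e^{-t\langle V_2\rangle}\right)dx.$$
Only paths meeting both supports contribute, so the right side lies between $0$ and $Ct^{-1/2}\|V_1\|_1e^{-c/t}$. The potential $V_1+V_2$ therefore has the prescribed $g$, and
$$\lim n=F(g_1)+\frac{g^{3/2}-g_1^{3/2}}3.$$
As $g_1$ runs from $g$ to $0$, this takes every value from $F(g)$ to $g^{3/2}/3$. The proof of B is complete.

**7.** We conclude with the energy anomaly. Assume for the moment that $V\in L^2$ and $V_-\in L^{5/2}$.

The function $\chi(u)=|u|^3/(1+|u|)$ is convex. It satisfies
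$$|\varphi(u)-u^2/2|\le Ce^{u_-}\chi(u),\qquad\chi(su)\le(s^2+s^3)\chi(u)\quad(s>0).$$
Apply (10) to $V_\Lambda$ and replace $\varphi(u)$ by $u^2/2$ in (9). The error in $Q$ is bounded by the same integral as the error in $P$, by Jensen's inequality for $\chi$. The quadratic terms are evaluated using (8) and
$$\int_0^1[1+y\tau(1-\tau)]^{-3/2}d\tau=\frac4{4+y}.$$
Together with (12), this gives
$$\Lambda n_V=B_{V_\Lambda}(\Lambda)+O(\rho(\Lambda))+o(1), \tag{18}$$
where
$$B_u(\Lambda)=\frac{\Lambda^{1/2}}{32\pi}\int\frac{k^2}{k^2+4\Lambda}\,d\mu_u,\qquad\rho(\Lambda)=\Lambda^{5/2}\int\chi(V/\Lambda)\,dx.$$
The square root of $B_u$ is a seminorm in $u$, and $B_Y\le C\Lambda^{1/2}\|Y\|_2^2\to0$. Hence
$$B_{V_\Lambda}^{1/2}=B_V^{1/2}+o(1). \tag{19}$$

If $V\in L^{5/2}$, then $\rho\to0$ by dominated convergence, since $\chi(u)\le\min(|u|^{5/2},|u|^3)$. If only $|\{|V|>\lambda\}|\le C\lambda^{-5/2}$, then $\rho$ is still bounded, since $\int_0^\infty\chi'(v)v^{-5/2}dv<\infty$. Integration by parts in $|k|$ also gives
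$$B_V(\Lambda)=\frac1{4\pi}\int_0^\infty\frac{T(\sqrt\Lambda\,y)}{(y^2+4)^2}\,dy,\qquad\frac1{4\pi}\int_0^\infty\frac{dy}{(y^2+4)^2}=\frac1{128}, \tag{20}$$
and the definition of $B_V$ gives $T(\sqrt\Lambda)\le160\pi B_V(\Lambda)$.

We first prove D. Suppose that $T$ is bounded at infinity. Since $\hat V$ is bounded, $V\in L^2$. By the Hausdorff–Young and Hölder inequalities, the part of $V$ with $2^i\le|k|<2^{i+1}$ has $L^{5/2}$ norm at most $C2^{3i/10}2^{-i/2}$. Summing over $i\ge0$ shows that $V\in L^{5/2}$. By (18)–(20), $\Lambda n=B_V+o(1)$ is bounded, and (7) holds whenever $T$ converges.

Conversely, suppose that $\Lambda n$ is bounded, without assuming $V\in L^2$. Then (13), with $p=5/2$, and (15) give $\kappa(\Lambda)=O(1/\Lambda)$. Hence $|\{|V|>\lambda\}|\le C\lambda^{-5/2}$, so that $V\in L^2$ and $\rho$ is bounded. By (18) and (19), $B_V$ is bounded, and therefore so is $T$.

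If $\Lambda n$ converges, then $B_V$ converges to the same limit. A zero limit gives $T\to0$ at once. For a positive limit, put $M(s)=\int_{k^2>s}d\mu_V$, so that
$$\int_0^\infty\frac{M(s)\,ds}{(s+4\Lambda)^2}=8\pi\Lambda^{-3/2}B_V(\Lambda).$$
Karamata's theorem for Stieltjes transforms gives $\int_0^sM\sim{\rm const}\cdot s^{1/2}$. As $M$ is monotone, the monotone density theorem gives $M(s)\sim{\rm const}\cdot s^{-1/2}$ (see [10], §1.7, for both theorems). Thus $T$ converges, and D is proved.

We turn to C. Its hypothesis implies $V\in L^2\cap L^{5/2}$, so by (18) and (19) it suffices to bound $B_V$ from below. In coordinate space,
$$B_V(\Lambda)=\frac{\Lambda^{1/2}}{64\pi}\iint\left(V(x)-V(y)\right)^2\,\frac{\Lambda e^{-2\sqrt\Lambda|x-y|}}{\pi|x-y|}\,dx\,dy. \tag{21}$$
Expand the square. Replacing $V$ by $|V|^*$ preserves the two diagonal terms. By the Riesz rearrangement inequality [11], it does not decrease $\iint V(x)V(y)$ against this radially decreasing kernel. Hence $B_V\ge B_{|V|^*}$.

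Expression (21) does not change if $(V,\Lambda)$ is replaced by $(\Lambda^{-1/2}V(x/\sqrt\Lambda),1)$. Under this rescaling $|V|^*$ tends pointwise to $z/|x|$. Using Fatou's lemma and the identity
$$\int\left(\frac1{|x+y|}-\frac1{|x|}\right)^2dx=4\pi|y|,$$
we obtain
$$\liminf B_V\ge\frac1{64\pi}\int4\pi z^2|y|\,\frac{e^{-2|y|}}{\pi|y|}\,dy=\frac{z^2}{16}.$$
This is (6).

For $V=\pm ze^{-r}/r$ we have $\hat V=\pm4\pi z/(k^2+1)$ and $T\to8z^2$, so (7) gives equality in (6). Now add a constant $v$ inside the unit ball. This does not change $z$, and it adds $-4\pi vk^{-2}\cos k+O(k^{-3})$ to $\hat V$. The cross term in $T$ oscillates and tends to zero, so $T\to8z^2+4v^2$ and
$$\delta E=\frac{Z^2e^2}{4a_0}+\frac{\hbar^2v^2}{32m}.$$
Every value above the Coulomb one therefore occurs, which completes the proof of C. The value $Z^2e^2/4a_0$ found in [1] is the least energy anomaly that a singularity of this strength can have.

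## References

1. D. A. Kirzhnits and G. V. Shpatakovskaya, *Anomalies in nonrelativistic quantum mechanics*, Theor. Math. Phys. **109**, 1342 (1996).
2. H. E. DeWitt, J. Math. Phys. **3**, 1003 (1962); W. Ebeling, W. D. Kraeft and D. Kremp, *Theory of Bound States and Ionization Equilibrium in Plasmas and Solids*, Akademie-Verlag (1976).
3. J. Cheeger, J. Differential Geom. **18**, 575 (1983); C. Callias, Commun. Math. Phys. **88**, 357 (1983).
4. H. F. Smith and M. Zworski, *Heat traces and existence of scattering resonances for bounded potentials*, arXiv:1411.5420; H. F. Smith, Trans. Amer. Math. Soc. **371**, 3857 (2019).
5. K. Symanzik, J. Math. Phys. **6**, 1155 (1965); B. Simon, *Functional Integration and Quantum Physics*, Academic Press (1979).
6. J. M. Luttinger, J. Math. Phys. **14**, 586 (1973); H. J. Brascamp, E. H. Lieb and J. M. Luttinger, J. Funct. Anal. **17**, 227 (1974).
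7. A. Drewitz, P. Sousi and R. Sun, *Symmetric rearrangements around infinity with applications to Lévy processes*, arXiv:1110.5592.
8. A. Burchard and M. Schmuckenschläger, Geom. Funct. Anal. **11**, 651 (2001).
9. F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. **352**, 1759 (2000); J. Van Schaftingen, Arch. Math. **93**, 181 (2009).
10. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press (1987).
11. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society (2001), Theorem 3.7.
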